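# Non–Perturbative JT Gravity and Supergravity without Truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal string definitions of Jackiw–Teitelboim gravity and supergravity rest on a non–linear differential equation of infinite order, which is normally truncated and solved numerically. It is shown that the untruncated problem is solved by one linear integral equation, whose kernel is written directly in terms of the disc spectral density. This gives convergent series for the potential, the wavefunctions and the spectral density at every value of the coupling, for ordinary JT gravity as well as for the $(\boldsymbol{\alpha},2)$ supergravities. The truncated equations are proven to have smooth solutions without bound states, and at level $N$ these differ from the full solution by at most $(C\log N/N)^{2N}$. The late time behaviour of the spectral form factor is derived, including the power laws of the approach to the plateau.

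## I. Introduction

The topological expansion of Jackiw–Teitelboim (JT) gravity, in powers of $\hbar=e^{-S_0}$, is that of a double–scaled matrix model, and the same is true for JT supergravity [2,3]. The expansion does not fix the physics at the lowest energies or the latest times. Johnson [4] supplied non–perturbative definitions in which everything follows from a Schrödinger problem, whose potential $u(x)$ obeys a "string equation" of infinite order. In ref. [1] he cut that equation off after six or seven terms, solved it numerically, and extracted spectral densities and spectral form factors.

Numerical truncation is still the working method [5–7]. It presumes that the truncated equations have smooth solutions, that these support no states of negative energy, and that they tend to a limit. All three statements will be proven here, by solving the untruncated problem.

The key fact is that the exact phase shift of the Schrödinger problem is, up to a constant, $\pi$ times the integrated disc density. The potential can therefore be recovered by inverse scattering. For ordinary JT gravity, define

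$$F(s)=\frac1\pi\int_0^\infty \sin\left(\frac{2\pi k\cosh 2\pi k-\sinh 2\pi k}{4\pi^3\hbar}+ks\right)dk , \tag{1}$$

and let $M$ be the operator on the half–line with kernel $F(2x/\hbar+s+s')$. The full potential is

$$u(x)=2\hbar\,\frac{\partial}{\partial x}\sum_{n=0}^\infty \frac{1}{2^{n+1}}\Big[(1-M)^nF(2x/\hbar+\cdot\,)\Big](0), \tag{2}$$

and *the series converges geometrically for every real $x$ and every $\hbar>0$*.

The closest earlier result is that of Eniceicu, Murdia and Torchylo [8], who found convergent series for the matrix model partition function and density correlators of type 0B JT supergravity. For the $(0,2)$ and $(2,2)$ models, the operator $M$ used here is a square root of their trace class operator. For ordinary JT gravity and the $(1,2)$ supergravity, $M$ is not even compact, and neither a convergent formula nor an existence proof seems to have been available. Resurgent methods [9,10] describe JT gravity by transseries, whose sectors are themselves asymptotic series.

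At finite order, linearizing Painlevé II by inverse scattering is classical [11,12]. In terms of the parameter $\Gamma$ defined below, existence is known at every level for $\Gamma=\pm\frac12$ [13], at level one for $\Gamma>-1$ [14], and at odd levels for $\Gamma=0$ [15]. Three further tools are borrowed: Marchenko's equation and its treatment by Hankel operators [16], the Lax form of the string equation [17,18], and non–linear steepest descent [19].

**The plan is as follows.** Section II sets up notation and states the results. Section III constructs the potential and Section IV the spectral density. Section V bounds the truncation error, Section VI treats the spectral form factor, and Section VII returns to ordinary JT gravity. Section VIII has closing remarks. Two appendices establish the left boundary condition and uniqueness.

## II. A Brief Tour, and the Results

The Hamiltonian is $\mathcal H=-\hbar^2\partial_x^2+u(x)$, where [17]

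$$u\mathcal R^2-\frac{\hbar^2}{2}\mathcal R\mathcal R''+\frac{\hbar^2}{4}(\mathcal R')^2=\hbar^2\Gamma^2,\qquad \mathcal R=x+\sum_{j\ge1}t_j\tilde R_j[u]. \tag{3}$$

Here $\tilde R_j=u^j+\cdots$ are the Gel'fand–Dikii polynomials [20]. Write $G(v)=\sum t_jv^j$. The potential is to vanish as $x\to+\infty$, and to approach the positive root $u_0$ of $G(u_0)+x=0$ as $x\to-\infty$. With wavefunctions normalized to $\delta(E-E')$, the observables are built from [21]

$$K(E,E')=\int_{-\infty}^\mu\psi(x,E)\psi(x,E')\,dx,\qquad \rho(E)=K(E,E), \tag{4}$$

and $\langle Z(\beta)\rangle=\int\rho\,e^{-\beta E}dE$. Put $E=k^2$, $d_j=4^j(j!)^2t_j$, and

$$\theta(k)=\int_0^{E}G'(v)\sqrt{E-v}\,dv=\sum_{j\ge1}\frac{d_j\,k^{2j+1}}{(2j+1)!}. \tag{5}$$

The disc density is $\rho_0=(\mu+\theta')/(2\pi\hbar k)$. (The supergravity densities of ref. [1] are normalized to twice this.) The models of interest are [4,22]:

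| Model | $\Gamma$ | $\mu$ | $d_j$ | $\theta(k)$ |
|---|---|---|---|---|
| $(2\Gamma+1,2)$ supergravity | $0,\pm\frac12$ | $1$ | $(2\pi)^{2j}$ | $\frac{1}{2\pi}\sinh 2\pi k-k$ |
| JT gravity | $0$ | $0$ | $j(2\pi)^{2j}/(2\pi^2)$ | $\frac{1}{8\pi^3}(2\pi k\cosh 2\pi k-\sinh 2\pi k)$ |

The standing assumption is that, for some $\lambda>0$,

$$|\Gamma|<1,\qquad d_1,d_2>0,\qquad 0\le d_{j+1}\le\lambda^2d_j . \tag{6}$$

This holds for the models in the table and for the type 0A $\mathcal N=1$ Virasoro minimal strings of ref. [7]. It is preserved by truncation at any level $N\ge2$, meaning that $t_j$ is set to zero for $j>N$.

Dividing $x$, $\mu$ and all the $t_j$ by $\hbar$ sets $\hbar=1$ without changing $\lambda$. This will be done except where $\hbar$ is displayed. Let $\delta=\frac\pi4(2\Gamma+1)$, $\Theta=\theta(k)+xk$, and

$$F(s)=\frac1\pi\int_0^\infty\cos\big(2\theta(k)+ks-2\delta\big)\,dk . \tag{7}$$

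The linear equation, for $b(x,\cdot)\in L^2(0,\infty)$, is

$$b(x,s)+F(2x+s)+\int_0^\infty F(2x+s+s')\,b(x,s')\,ds'=0 . \tag{8}$$

From its solution, define

$$u=-2\partial_xb(x,0),\qquad m(x,k)=1+\int_0^\infty b\,e^{iks}ds,\qquad \psi=\frac{\mathrm{Re}\,[e^{i(\Theta-\delta)}m]}{\sqrt{\pi k}} . \tag{9}$$

The following will be proven.

1. **Existence.** Equation (8) has a unique solution for every real $x$, given by a geometrically convergent series. The potential $u$ is real and smooth. It is $O(x^{-2})$ on the right, and $u-u_0=O(1/G'(u_0))$ on the left.

2. **String equation.** At finite level $u$ solves equation (3). At infinite level it solves it with $\mathcal R$ given by the closed formula in Section III D.

3. **Spectrum.** The $\psi(x,E)$, $E>0$, are a complete orthonormal set for $\mathcal H$, so there are no bound states. The function $E^{-\Gamma}\rho(E)$ is entire, and positive at $E=0$.

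4. **Convergence.** Suppose also that $d_j\ge c^j$ for some $c>0$, as in all the examples, and put $\epsilon_N=(C\log N/N)^{2N}$ for a suitable $C$. The level $N$ potential and each of its derivatives have error $O(\epsilon_N)$, uniformly on any half–line $x\ge x_0$. The same holds for $\mathcal R$ and $E^{-\Gamma}\rho$ on bounded sets. The partition function and spectral form factor have error $O((C_\beta/N)^N)$, uniformly in time.

5. **Uniqueness.** At finite level, consider real smooth solutions of equation (3) that tend to $+\infty$ on the left and, with all their derivatives, are polynomially bounded there and $O(x^{-2})$ on the right. These are exactly the potentials (9) for $\Gamma$ and $-\Gamma$.

Below, $C$ and $c$ denote positive constants that may change from line to line, and $W(y,z)=yz'-y'z$.

## III. Constructing the Potential from the Disc

### A. The Kernel

One inequality controls all levels at once:

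$$\mathrm{Im}\,\theta(r+iy)\ \ge\ \tfrac12\,y\,\theta'(r)\ \ge\ \tfrac14\,d_1\,y\,r^2\qquad\text{for }0\le y\le\min(r,1/\lambda). \tag{10}$$

To prove it, expand $\mathrm{Im}\,\theta=\sum_n(-1)^n\theta^{(2n+1)}(r)\,y^{2n+1}/(2n+1)!$. Comparing coefficients with (6) gives $\theta^{(2n+3)}\le\lambda^2\theta^{(2n+1)}$ for $n\ge1$. The terms therefore decrease in size from $n=1$ onwards, and $\mathrm{Im}\,\theta\ge y\theta'-y^3\theta'''/6$. Also $\theta'\ge d_1r^2/2$, so that $\theta'''\le d_1+\lambda^2\theta'\le3\theta'/y^2$. This gives (10).

Let $\mathcal C$ be the contour $q=r+\frac i2\min(|r|,1/\lambda)$, $r\in\mathbb R$. Define $S(k)=e^{2i(\Theta-\delta)}$ for $\mathrm{Re}\,k>0$, and $S(-\bar k)=\overline{S(k)}$. By (10), $S$ is bounded between the real axis and $\mathcal C$, and has at least Gaussian decay along $\mathcal C$. There is room to displace $\mathcal C$ either way, keeping it pinned at the origin. Hence

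$$F(2x+s)=\frac1{2\pi}\int_{\mathcal C}S(q)\,e^{iqs}\,dq, \tag{11}$$

and $F$ is entire. As $s\to+\infty$ the origin dominates, giving

$$F^{(n)}(s)=O(s^{-1-n}),\qquad F(s)=\frac{\cos\pi\Gamma}{\pi s}+O(s^{-4}). \tag{12}$$

### B. Solving the Linear Equation

Write equation (8) as $(1+M)b=-F_x$, with $F_x(s)=F(2x+s)$. For $v\in L^2(0,\infty)$ let $\hat v(k)=\int_0^\infty v\,e^{iks}ds$. As functions of $s$ on the whole real line,

$$\int_0^\infty F(2x+s+s')v(s')\,ds'=\frac1{2\pi}\int_{\mathcal C}S\hat v\,e^{iqs}dq=\frac1{2\pi}\int_{\mathbb R}S\hat v\,e^{iks}dk . \tag{13}$$

For smooth $v$ of compact support this is a contour deformation. It extends to all $v$ by continuity, since $|\hat v(q)|\le\|v\|/\sqrt{2\,\mathrm{Im}\,q}$.

Since $|S|=1$ on the real axis, the function (13) has norm $\|v\|$. Its restriction to $s>0$ is $Mv$, so the self–adjoint operator $M$ has $\|M\|\le1$. If $Mv=-v$, the function (13) must vanish for $s<0$. The middle expression shows that it is entire, so $v=0$. Thus $-1$ is not an eigenvalue.

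By (12), $M$ differs by a Hilbert–Schmidt operator from $\cos\pi\Gamma$ times the operator with kernel $1/[\pi(1+s+s')]$. The latter is positive, and has norm at most one by Hilbert's inequality. The essential spectrum of $M$ therefore lies between $0$ and $\cos\pi\Gamma$, and excludes $-1$.

It follows that $\varepsilon\le1+M\le2$ for some $\varepsilon>0$. Increasing $x$ compresses $M$ to a smaller half–line, so one $\varepsilon$ serves for all $x\ge x_0$. Then $\|(1-M)/2\|\le1-\varepsilon/2$, and

$$b=-\sum_{n\ge0}2^{-n-1}(1-M)^nF_x . \tag{14}$$

Put $X=1+x-x_0$. By (12), $\|\partial_x^pF_x\|=O(X^{-1/2-p})$, and for $p\ge1$ the Hilbert–Schmidt norm of $\partial_x^pM$ is $O(X^{-p})$. Hence $\|\partial_x^pb\|=O(X^{-1/2-p})$. Using this in equation (8), with the Cauchy–Schwarz inequality, gives

$$|\partial_x^p\partial_s^nb|\le C\,X^{-1/2-p}(X+s)^{-1/2-n}. \tag{15}$$

In particular $u$ is smooth, and $u^{(p)}=O(x^{-2-p})$ on the right.

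The same estimate, applied to the recursion between successive terms of (14), bounds those terms as in (15) with geometrically decreasing constants. The series may therefore be evaluated, differentiated and Fourier transformed term by term.

### C. The Wavefunctions

Let $M'$ have kernel $F'(2x+s+s')$. Applying $\partial_x(\partial_x-2\partial_s)$ to equation (8) gives

$$b_{xx}-2b_{xs}+Mb_{xx}+2M'b_x=0 .$$

Integration by parts gives $M'b_x=-b_x(x,0)F_x-Mb_{xs}$. Therefore $(1+M)(b_{xx}-2b_{xs})=-uF_x$, which means $b_{xx}-2b_{xs}=ub$. The Fourier transform of this is $m''+2ikm'=um$, so

$$f=e^{i\Theta}m\quad\text{solves}\quad \mathcal Hf=k^2f .$$

Three properties hold for $\mathrm{Im}\,k\ge0$, by (15) and integration by parts. At fixed $k\neq0$, $m\to1$ and $m'\to0$ as $x\to+\infty$. At large $k$, $m\sim1+\sum_n(i/k)^{n+1}\partial_s^nb(x,0)$. At small $k$, splitting the integral at $s=1/|k|$ shows that $m$ and its $x$–derivatives are $O(|k|^{-1/2})$.

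By (11) and (13), equation (8) reads $b=-\frac1{2\pi}\int_{\mathcal C}Sm\,e^{iqs}dq$. Consequently

$$I(k)=1+\frac1{2\pi i}\int_{\mathcal C}\frac{S(q)m(q)}{q-k}\,dq \tag{16}$$

equals $m(-k)$ in the lower half–plane, and continues it up to $\mathcal C$. Above $\mathcal C$, call it $a(k)$. The jump of $I$ across $\mathcal C$ shows that $a$ continues down to the real axis as $m(-k)+S(k)m(k)$. Displacing $\mathcal C$ away from $k$ where necessary gives $I=O(|k|^{-1/2})$ at the origin and $I=1+O(1/k)$ at infinity, in all directions.

So $g=e^{-i\Theta}a$ is a second solution, analytic in the upper half–plane, with $g(-\bar k)=\overline{g(k)}$. For $k>0$,

$$g=\bar f+e^{-2i\delta}f,\qquad W(g,f)=2ik, \tag{17}$$

where the Wronskian was evaluated at $x=+\infty$. Now define

$$\chi=\frac{(-ik)^{-\Gamma-1/2}}{2\sqrt\pi}\,g . \tag{18}$$

For $k>0$ this equals $E^{-\Gamma/2}\psi$, which is real. It thus takes the same value at $\pm k$, and is a single–valued analytic function of $E\ne0$. At the origin it is $O(|E|^{-(\Gamma+1)/2})$, so the singularity is removable because $\Gamma<1$. Hence *$\chi$ is entire in $E$*.

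Moreover $\chi$ and $\chi'$ cannot both vanish at $E=0$. If they did, $W(g,f)$ would be $O(|k|^{\Gamma+2})$, which contradicts (17) because $\Gamma>-1$.

### D. The String Equation

Define

$$B(x,E)=\frac{g\,\partial_kf-f\,\partial_kg}{2i}=(x+\theta')\,I\,m+\frac{I\,\partial_km-m\,\partial_kI}{2i}. \tag{19}$$

The second form holds on both sides of $\mathcal C$, because adding a *constant* multiple of $f$ to $g$ leaves $B$ unchanged. For the same reason $B=\mathrm{Im}(\bar f\partial_kf)$ on the real axis, where it is real and even in $k$. At the origin it is $O(|k|^{\Gamma-1})$, by (18) and Cauchy's estimate for $\partial_km$. So $B$ is also entire in $E$. Set

$$\mathcal R(x)=B(x,0). \tag{20}$$

Since $f$ and $g$ are independent, there are unique $\alpha_0,\alpha_1$ such that $\partial_ky=\alpha_0y+\alpha_1y'$ for both $y=f$ and $y=g$. Equation (19) gives $\alpha_1=B/k$, and differentiating $W=2ik$ gives $2\alpha_0+\alpha_1'=1/k$. Hence both solutions are annihilated by

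$$\mathcal A=k\partial_k-B\partial_x-\tfrac12(1-B'). \tag{21}$$

At fixed $x$ this expresses $k\partial_k$ on the column $(y,y')$ as a matrix depending on $E$. At $E=0$ the matrix is

$$\begin{pmatrix}\frac12(1-\mathcal R')&\mathcal R\\ u\mathcal R-\frac12\mathcal R''&\frac12(1+\mathcal R')\end{pmatrix}. \tag{22}$$

By (18), the non–zero vector $(\chi,\chi')$ at $E=0$ is an eigenvector with eigenvalue $\frac12+\Gamma$. The trace is one, so the determinant is $\frac14-\Gamma^2$. Written out, this is the string equation (3).

It remains to identify $\mathcal R$ at finite level. There (19) is $O(k^{2N})$, so $B$ is a polynomial in $E$, equal to the polynomial part of the expansion of $(x+\theta')m(k)m(-k)$.

Write $m(k)m(-k)\sim\sum_jw_jE^{-j}$. As a product of two solutions, it is annihilated by $L-E\partial_x$, where $L=-\frac14\partial_x^3+u\partial_x+\frac12u'$. Thus $w_{j+1}'=Lw_j$, with $w_0=1$ and the other $w_j$ vanishing at $x=+\infty$. This is the Gel'fand–Dikii recursion, so $w_j=4^{-j}\binom{2j}{j}\tilde R_j[u]$, and

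$$B=x+\sum_{j=1}^N\frac{d_j}{(2j)!}\sum_{i=0}^jw_iE^{j-i}. \tag{23}$$

At $E=0$ this is $x+\sum t_j\tilde R_j[u]$. Together with Appendix A, this proves results 1 and 2.

As a check, take $\Gamma=\frac12-\eta$ and work to first order in $\eta$. Then $F\sim\eta(s^{-1}+8t_1s^{-4})$, and $u\sim4F'(2x)=-\eta x^{-2}(1+4t_1x^{-3})$. This agrees with the known expansion $u=(\Gamma^2-\frac14)x^{-2}[1-2t_1(\Gamma^2-\frac94)x^{-3}+\cdots]$ of ref. [7].

## IV. The Spectral Density

### A. Completeness

Let $e(x,E)=\cos(\Theta-\delta)/\sqrt{\pi k}$, and define $T_xv=\int_0^\infty e(x+s,\cdot)\,v(s)\,ds$, a map into $L^2(dE)$. Plancherel's theorem and (13) give $T_x^\dagger T_x=1+M$. So $P_x=T_x(1+M)^{-1}T_x^\dagger$ is the orthogonal projection onto the range of $T_x$.

Take a real smooth $h(E)$ of compact support in $(0,\infty)$. Put $\tilde h(x)=\int e\,h\,dE$, $\tilde h_x=\tilde h(x+\cdot)$ and $v=(1+M)^{-1}\tilde h_x$. Since $\tilde h_x'=v_s+M'v$,

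$$\partial_x\langle h,P_xh\rangle=2\langle\tilde h_x',v\rangle-2\langle v,M'v\rangle=2\langle v_s,v\rangle=-v(0)^2 . \tag{24}$$

Furthermore

$$v(0)=\tilde h(x)-\langle F_x,v\rangle=\tilde h(x)+\langle b,\tilde h_x\rangle=\int\psi\,h\,dE\equiv(Uh)(x).$$

As $x\to+\infty$, $\langle h,P_xh\rangle\to0$. As $x\to-\infty$, $P_x$ increases to the identity, because a function orthogonal to every $e(x,\cdot)$ vanishes by Fourier inversion. Integrating (24) shows that $U$ is an isometry and that $P_x=U^\dagger\Pi_xU$, where $\Pi_x$ restricts to $(x,\infty)$.

Since $P_x$ is a projection, $\|U^\dagger\Pi_xUh\|=\|\Pi_xUh\|$, so $\Pi_x$ preserves the range of $U$. Any $\phi$ orthogonal to that range then has $\phi\,Uh=0$ almost everywhere, for every $h$. There is no $x$ at which $\psi$ vanishes for all $E$, so $\phi=0$. Thus $U$ is unitary. As $u$ is bounded below, $\mathcal H$ is essentially self–adjoint, and $U$ diagonalizes it.

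### B. The Kernel and the Density

Because $u\to+\infty$ on the left, the spectrum on a left half–line is discrete. There is then a non–trivial solution $y(x,E)$, real and entire in $E$, that decays at $-\infty$ [23]. Appendix A shows that $\chi$ decays there for $E\le-1$. The entire function $W(\chi,y)$ therefore vanishes identically, and so $\chi$ and its $E$–derivatives decay for every $E$.

The integral (4) can now be done:

$$K(E,E')=(EE')^{\Gamma/2}\,\frac{\chi(\mu,E)\chi'(\mu,E')-\chi'(\mu,E)\chi(\mu,E')}{E-E'} . \tag{25}$$

Only the solution of (8) near $x=\mu$ is needed. Also $E^{-\Gamma}\rho=\int_{-\infty}^\mu\chi^2dx$ is entire and positive at $E=0$, which completes result 3.

The operator $K=1-P_\mu$ is a locally trace class orthogonal projection. Any such operator defines a determinantal point process [24], so the model is a probability measure on discrete spectra.

### C. Instantons

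Dropping $b$ altogether, so that $m=1$, equation (25) gives

$$\rho\simeq\rho_0+\frac{\sin\!\big(2\pi\int_0^E\rho_0\,dE'-\frac\pi2(2\Gamma+1)\big)}{4\pi E}. \tag{26}$$

For $\Gamma=\pm\frac12$ this is the approximation of Stanford and Witten [3], and (14) supplies all its corrections. In these two cases the integral (7) is a modified Bessel function [25]. Restoring $\hbar$,

$$F(2x/\hbar)=\mp\frac{e^{-\pi\nu/2}}{2\pi^2}\,K_{i\nu}\!\left(\frac1{\pi\hbar}\right),\qquad \nu=\frac{x-1}{\pi\hbar}. \tag{27}$$

At large $\nu$ and fixed argument, $K_{i\nu}$ oscillates with envelope $\sqrt{2\pi/\nu}\,e^{-\pi\nu/2}$. The first correction to (26) is linear in $F$, so its exponential order at large $\mu$ is $e^{-\mu/\hbar}$. This agrees with the unit logarithmic slope measured in ref. [1] at $\hbar=1$. The estimate $e^{-2\mu/\hbar}$, obtained there from the minimal models, is the order of the second correction.

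## V. Convergence of the Truncation Scheme

Both $\theta$ and its truncation $\theta_N$ obey (10), and $\theta'\ge\theta_N'$. So on the right half of $\mathcal C$,

$$|e^{2i\theta}-e^{2i\theta_N}|\le2|\theta-\theta_N|\,e^{-y\theta_N'(r)}\le C\,\frac{(\lambda|q|)^{2N+3}}{(2N+3)!}\,e^{\lambda|q|-y\theta_N'(r)} .$$

On the horizontal part $y=1/(2\lambda)$. Half of the damping there is at least Gaussian, and absorbs $e^{\lambda|q|}$.

For the other half, keep only the term $j=\lceil\log N\rceil$ of $\theta_N'$. Since $d_j\ge c^j$, this gives $\theta_N'(r)\ge(c_1r/j)^{2j}$ with $c_1>0$ fixed. Write $r=z\,ej/c_1$. If $z\ge1$, then $\theta_N'\ge N^2z^2$, and so $z^{2N}e^{-\theta_N'/(4\lambda)}\le1$ once $N\ge4\lambda$. For $z\le1$ the same bound is immediate. Hence

$$r^{2N}e^{-\theta_N'/(4\lambda)}\le(C\log N)^{2N}.$$

On the sloping part $|q|$ is bounded. Stirling's formula now gives, on the whole contour,

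$$|e^{2i\theta}-e^{2i\theta_N}|\le\epsilon_N\,|q|^3e^{-c|q|^2}. \tag{28}$$

By (11), each derivative of $F-F_N$ is $O(\epsilon_N(1+|s|)^{-4})$ for $s\ge2x_0$. So $M-M_N$ and its $x$–derivatives have Hilbert–Schmidt norm $O(\epsilon_N)$. The non–compact part of $M$ is the same at every level and cancels.

The resolvent identity gives $\|\partial_x^p(b-b_N)\|=O(\epsilon_NX^{-1/2-p})$. Equation (8) then gives (15) for $b-b_N$, with an extra factor $\epsilon_N$. This proves the claim for $u$.

By (16), $m$, $a$ and their derivatives have error $O(\epsilon_N)$ on any fixed semicircle in $k$. Hence $\chi$, $\chi'$ and $B$ have that error on any circle in $E$, and inside it by the maximum principle. This proves the claims for $\mathcal R$ and $E^{-\Gamma}\rho$.

For real $k\ge1$, the contour in (16) stays a fixed distance from $-k$. All $k$–derivatives of $m$ and $m'$ are therefore bounded, with errors $O(\epsilon_N)$. Each derivative of $\theta$ is $O(e^{\lambda k})$. So $\chi$, $\chi'$ and their first $E$–derivatives are $O(e^{Ck})$, with errors at most

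$$Ce^{Ck}\left[\epsilon_N+\frac{(\lambda k)^{2N}}{(2N)!}\right].$$

The divided difference in (25) obeys the same bounds, at the larger of its two momenta. Integration against $e^{-\beta k^2}$ gives an error of order $C_\beta^NN!/(2N)!\le(C_\beta/N)^N$. Time enters the form factor (29) below only through a phase, so the bound is uniform in time. This proves result 4.

## VI. The Spectral Form Factor

In terms of the kernel [21],

$$\langle Z(\beta+it)Z(\beta-it)\rangle=\langle Z(2\beta)\rangle+\iint\big[\rho(E)\rho(E')-K(E,E')^2\big]e^{-\beta(E+E')-it(E-E')}dE\,dE'. \tag{29}$$

Let $\chi_0$ and $\chi_1$ be $\chi$ and $\partial_E\chi$ at $E=0$. Using the inner product of $L^2(-\infty,\mu)$, set

$$A=\|\chi_0\|^2,\qquad D=\|\chi_0\|^2\|\chi_1\|^2-\langle\chi_0,\chi_1\rangle^2 .$$

Both are positive, because $\mathcal H\chi_0=0$ and $\mathcal H\chi_1=\chi_0\neq0$. The bracket in (29) is $(EE')^\Gamma$ times the Gram determinant of $\chi(\cdot,E)$ and $\chi(\cdot,E')$. That determinant is entire, and its Taylor series starts with $D(E-E')^2$.

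By the bounds of Section V, each derivative of the entire factors grows at most like $e^{C\sqrt E}$, which the Boltzmann factor overcomes. The endpoint expansion of Fourier integrals [26] then applies in each variable. It says that each Taylor term $E^{\Gamma+n}$ contributes $(\Gamma+n)!\,(\pm it)^{-\Gamma-n-1}$. As $t\to\infty$ at fixed $\beta$ and $\hbar$, with relative errors $O(1/t)$,

$$\begin{aligned}
|\langle Z(\beta+it)\rangle|^2&\simeq(\Gamma!)^2A^2\,t^{-2-2\Gamma},\\
\langle ZZ\rangle_{\rm connected}-\langle Z(2\beta)\rangle&\simeq-(\Gamma!)^2A^2\,t^{-2-2\Gamma},\\
\langle ZZ\rangle_{\rm full}-\langle Z(2\beta)\rangle&\simeq-2(\Gamma+1)(2\Gamma+3)(\Gamma!)^2D\;t^{-4-2\Gamma}.
\end{aligned} \tag{30}$$

The first line gives $t^{-1}$, $t^{-2}$ and $t^{-3}$ for the $(0,2)$ model, JT gravity and the $(2,2)$ model. These are the slopes read off from the plots of ref. [1]. They are exact and independent of $\hbar$, so the steeper fall reported there at smaller $\hbar$ must be a transient. The coefficient is independent of $\beta$, which explains why curves at different temperatures were seen to merge.

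The second line shows that the slow saturation noticed for the $(0,2)$ model is a $1/t$ law. That tail cancels against the disconnected part. The full form factor reaches its plateau from below, as $t^{-3}$, $t^{-4}$ and $t^{-5}$ in the three cases. (Ref. [27] studies the related form factor of the Laguerre ensemble.)

## VII. Ordinary JT Gravity

Setting $\Gamma=0$ with the JT couplings gives equations (1) and (2). The non–zero threshold density seen in ref. [1] is $\rho(0)=A$.

Ref. [5] later moved the lower end of the spectrum to $E=\sigma<0$, replacing $u\mathcal R^2$ by $(u-\sigma)\mathcal R^2$ in equation (3). Shifting $u$ and $E$ by $\sigma$, and $x$ by $G(\sigma)$, restores the original form, with $\mu=G(\sigma)$ and

$$t_j=\frac{G^{(j)}(\sigma)}{j!}=\frac{1}{2\,j!}\left(\frac{\pi}{\sqrt{-\sigma}}\right)^{j-1}J_{j-1}\big(2\pi\sqrt{-\sigma}\big). \tag{31}$$

These are all positive for $-(j_{0,1}/2\pi)^2<\sigma<0$, where $j_{0,1}$ is the first zero of $J_0$. Also $d_{j+1}/d_j\to4\pi^2$, so the assumptions hold. This interval is the interior of the window proposed in ref. [5]. Every completion in it therefore exists, and is the limit of its truncations in the couplings (31).

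For these completions $\mu<0$. Appendix A shows that for $x<0$ and $\Gamma=0$, the exact $u$ is asymptotic, to all orders in $\hbar$, to the formal solution of $\mathcal R=0$. That formal solution is the one which generates the JT topological expansion [22].

## VIII. Closing Remarks

The disc density and $\Gamma$ determine the whole non–perturbative model through one linear equation. The truncated models converge to it faster than exponentially, which accounts qualitatively for the success of a few terms in ref. [1].

At infinite level $\mathcal R$ is the function (20), which is the limit of its finite level counterparts. It has not been claimed that $\sum t_j\tilde R_j[u]$ converges term by term on the limiting potential. The constants in the convergence rates depend on $\hbar$ and $x_0$, and have not been evaluated.

The restriction $|\Gamma|<1$ covers all three $(\boldsymbol\alpha,2)$ classes, but not the large values of $\Gamma$ relevant to extended supersymmetry. The Bäcklund transformation of ref. [18] is the natural route to those.

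## Appendix A: The Left Boundary Condition

Suppose $u_0\ge u_*>0$, and let $\Lambda=G'(u_0)$ be large. Since $\Lambda$ contains a factor $1/\hbar$, this covers both $x\to-\infty$ and $\hbar\to0$ at fixed $x<0$. Note that $u_0\le\Lambda/(2t_2)$, so powers of $u_0$ are absorbed by $e^{-c\Lambda}$.

**The phase.** Put $p=\sqrt{u_0-E}$ (principal branch), $\kappa=ip$, and

$$\vartheta=\int_{u_0}^EG'(v)\sqrt{E-v}\,dv=\sum_{j\ge1}\frac{\tilde d_j\,\kappa^{2j+1}}{(2j+1)!},\qquad \tilde d_j=4^jj!\,G^{(j)}(u_0).$$

Comparing coefficients with (6) gives $G^{(j+1)}\le\lambda^2G^{(j)}/(4j+4)$, so $\tilde d_{j+1}\le\lambda^2\tilde d_j$. Hence (10) holds for $\vartheta(\kappa)$, with $\tilde d_1=4\Lambda$. Also

$$\Theta-\vartheta=\int_0^{u_0}G'(v)\big(\sqrt{E-v}-k\big)\,dv=O(1/k).$$

**The Riemann–Hilbert problem.** Consider the row vector

$$Y=\big((-E)^{-\frac14-\frac\Gamma2}g,\ (-E)^{-\frac14+\frac\Gamma2}f\big).$$

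Here $Y_1=2\sqrt\pi\chi$ is entire, and (17) gives $Y_{2+}-Y_{2-}=iE^\Gamma Y_1$ on $E>0$. Define

$$V=Y\big[(p+\sqrt{u_0})^\Gamma e^{i\vartheta}\big]^{\sigma_3},\qquad \Omega=\left(\frac{\sqrt{u_0}+p}{\sqrt{u_0}-p}\right)^{\Gamma}e^{2i\vartheta}.$$

Open lenses around $(u_0,\infty)$, bounded by $\kappa\in\mathcal C$. In the upper and lower lens, replace $V_1$ by $V_1\pm i\Omega V_2$ respectively. This replaces $g$ by $e^{-i\Theta}m(-k)$, so (16) gives $V=p^{-1/2}[(1,1)+O(1/p)]$ uniformly at infinity.

With all contours oriented to the right, the jumps $V_+=V_-J$ on $(0,u_0)$, on $(u_0,\infty)$ and on the lens boundaries are respectively

$$J=\begin{pmatrix}1&i/\Omega\\0&1\end{pmatrix},\qquad\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad\begin{pmatrix}1&0\\-i\Omega&1\end{pmatrix}.$$

**The parametrix.** The middle jump is solved by

$$Q=p^{-\sigma_3/2}\begin{pmatrix}1&1\\-1&1\end{pmatrix}.$$

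Modify $Q$ in two discs of a small radius $r_0<1$, which depends only on $\lambda$ and $u_*$.

Around $u_0$, define $\zeta$ by $\frac23\zeta^{3/2}=i\vartheta$. Then $\zeta=\Lambda^{2/3}(u_0-E)[1+O(\lambda^2r_0)]$ is conformal, uniformly in the parameters. The prefactor in $\Omega$ is bounded above and below, with reciprocal values on the two sides of the cut. The standard Airy parametrix [19] therefore has exactly the jumps of $V$ in this disc, and matches $Q$ on its boundary to relative order $1/\Lambda$.

Around $0$, use

$$Q\begin{pmatrix}1&\omega\\0&1\end{pmatrix},\qquad \omega(E)=\frac1{2\pi}\int_0^{2r_0}\frac{dv}{\Omega(v)(v-E)} .$$

The combination $V_2-\omega V_1$ has no jump in this disc and is $o(1/E)$, so it is analytic there.

**The remainder.** On $[0,u_0-r_0]$, the function $i\vartheta=\int_E^{u_0}G'(v)\sqrt{v-E}\,dv$ is decreasing and at least $c\Lambda$. So the jump on $[r_0,u_0-r_0]$, and $\omega$ on its circle, contribute $O(e^{-c\Lambda})$. On the lens boundaries, (10) gives $|\Omega|\le Ce^{-c\Lambda|\kappa|^2}$ outside the disc.

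Let $\varrho$ be $V$ times the inverse of the parametrix. It tends to $(1,0)$ at infinity. Its jumps differ from the identity by $O(1/\Lambda)$, with rapid decay along the lenses. The contours change with $u_0$ only by a translation and the stretching of a segment, so the small norm theorem [19] applies uniformly. Along the negative axis it gives

$$\varrho\sim(1,0)+\sum_{n\ge1}\varrho^{(n)}E^{-n},\qquad \varrho^{(n)}=O(u_0^{\,n-1}/\Lambda).$$

Now $(-E)^{-1/2}a\,m=V_1V_2=(\varrho_1^2-p^2\varrho_2^2)/p$, while $a\,m\sim\sum w_jE^{-j}$ with $w_1=u/2$. Comparing the $1/E$ terms,

$$u-u_0=4\varrho_1^{(1)}+2\big(\varrho_2^{(1)}\big)^2=O(1/\Lambda). \tag{A1}$$

The higher terms give $\tilde R_j[u]=O(u_0^j)$. Each $\tilde R_{j+1}$ is a non–zero multiple of $u^{(2j)}$ plus a polynomial in derivatives of order at most $2j-2$. Induction, with interpolation for the odd orders, bounds every derivative of $u$ by a power of $u_0$.

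For fixed $E\le-1$, the same representation gives $\chi=O(u_0^Ce^{-i\vartheta})$, with $i\vartheta\ge|x|-C$. This is the decay used in Section IV B.

**The topological expansion.** Take $\Gamma=0$ and restore $\hbar$. The Airy asymptotics expand the jump on the circle around $u_0$ in powers of $\hbar/\vartheta$, and all other jumps are exponentially small. Solving order by order by residues [19] gives an expansion of $u$ to all orders in $\hbar$, locally uniformly in $x<0$. Each coefficient is a universal polynomial in $1/G'(u_0)$ and finitely many $G^{(j)}(u_0)$. By the derivative bounds and interpolation, the expansion can be differentiated.

At finite level, inserting it in equation (3) forces $\mathcal R=0$ order by order, because $u_0\ne0$. The coefficients of the formal solution of $\mathcal R=0$ are polynomials of the same kind. The two families agree on an open set of couplings at every level, so they are identical. They therefore agree at infinite level too.

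## Appendix B: Uniqueness

By (15) and Appendix A, the potentials (9) lie in the class described in result 5. Conversely, let $u$ be any level $N$ solution in that class, and define $B$ by (23).

The derivative of equation (3) is $2\mathcal R\,L\mathcal R=0$. Hence $L\mathcal R=0$, this being automatic on any interval where $\mathcal R$ vanishes. The recursion for the $w_j$ then gives $(L-E\partial_x)B=-E$. Direct differentiation shows that this is the condition for the operator $\mathcal A$ of (21) to map solutions of $\mathcal Hy=k^2y$ to solutions.

Since $u$ is integrable on the right, there is a Jost solution $f=e^{i\Theta}m$ for $\mathrm{Im}\,k\ge0$, $k\ne0$, with $m=1+O(1/k)$ at large $k$. For $\mathrm{Im}\,k>0$ and $x\to+\infty$ it has $m\to1$, $\partial_km\to0$ and $m'=O(x^{-2})$. Meanwhile $B-x-\theta'$ and $B'-1$ are $O(x^{-2})$. So $\mathcal Af$ is a solution that is $o(f)$, and must vanish.

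At fixed $x$, $\mathcal Af=0$ is a linear system in $k$. Its only finite singularity is a regular one at the origin, with exponents $\frac12\pm\Gamma$ by (22). Both exponents exceed $-\frac12$. Therefore $m-1$ lies in the Hardy space $H^2$, and $m=1+\hat b$ with $b\in L^2(0,\infty)$.

Let $y$ be the real entire solution decaying on the left. It decays faster than any exponential, and $B$ grows polynomially, so $\mathcal Ay$ is a multiple of $y$. For $k>0$ write $y=\mathrm{Re}\,[\gamma(k)f]$. Then $\mathcal Ay=\mathrm{Re}\,[k\gamma'f]$, so $\gamma'/\gamma$ is real. Thus $\gamma/\bar\gamma$ is a constant $e^{-2i\delta}$, with $\delta$ still to be determined.

The function

$$g=\bar f+e^{-2i\delta}f=\frac{2ik\,y}{W(y,f)}$$

obeys $\mathcal Ag=0$, and so continues analytically to the upper half–plane. Hence $W(y,f)$ has no zeros there, and $\mathcal H$ has no negative eigenvalues. For $k>0$, $g(e^{i\pi}k)=\overline{g(k)}=e^{2i\delta}g(k)$. Comparison with the exponents at the origin gives $2\delta=\pi(\frac12\pm\Gamma)$ modulo $2\pi$.

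Finally, $gf/(-2ik)$ is the diagonal Green's function of $\mathcal H\ge0$, and is bounded by $C(1+|E|)/\mathrm{dist}(E,\mathbb R_+)$. So at large $k$, $a=e^{i\Theta}g$ is polynomially bounded in $|k|$ and $1/\mathrm{Im}\,k$. At small $k$ it is $O(|k|^{-1/2})$.

By the Paley–Wiener–Schwartz theorem, the boundary value $a=m(-k)+S\,m(k)$ satisfies $\int a\,e^{iks}dk=0$ for $s>0$, as a distribution. This is equation (8), for $\Gamma$ or $-\Gamma$. Its solution is unique, which proves result 5. The two signs are distinguished by the threshold behaviour $\rho\sim E^{\pm\Gamma}$.
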